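\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\xl}{{\bm x}}
\newcommand{\poly}{\operatorname{Pol}}
\newcommand{\idem}{\operatorname{id}}
\newcommand{\ct}{\operatorname{ev}_0}
\newcommand{\last}{\operatorname{last}}
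\newcommand{\cpi}{\hat{\pi}}
\newcommand{\rope}[1]{\mathsf{R}_{#1}}
\newcommand{\tope}[1]{\mathsf{T}_{#1}}
\newcommand{\dope}[1]{\mathsf{D}_{#1}}
\newcommand{\cdope}[1]{\hat{\mathsf{D}}_{#1}}
\newcommand{\aope}[1]{\mathsf{A}_{#1}}
\newcommand{\bope}[1]{\mathsf{B}_{#1}}
\newcommand{\groth}[1]{\mathfrak{G}_{#1}}
\newcommand{\las}[1]{\mathfrak{L}_{#1}}
\newcommand{\atom}[1]{\overline{\mathfrak{L}}_{#1}}
\newcommand{\glide}[1]{\mathcal{G}_{#1}}
\newcommand{\grovepoly}[1]{\widetilde{\mathfrak{P}}_{#1}}
\newcommand{\fl}{\mathrm{Fl}}
\newcommand{\cell}[1]{\mathring{Z}_{#1}}
\renewcommand\emph[1]{\textcolor{blue}{\textit{#1}}}

\title{Pivot pavings and the geometry of Lascoux polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an affine paving of a smooth Schubert variety whose cells are $K$-theoretically dual to the Lascoux polynomials. Up to a fixed line bundle, the classes of the cells are the Lascoux atoms. Each Lascoux polynomial is also the class of a resolution of an explicit subvariety, whose cohomology class is the corresponding key polynomial. The paving comes from Gaussian elimination in which the order of the columns depends on the earlier pivots, and other pivot rules produce the glide and grove polynomials. Finally, we show that for every affine paving of every $G/P$, the Schubert classes expand with alternating signs in the dual basis.
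\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck polynomials $\groth{w}$ have two geometric meanings at $\beta=-1$. They are the $K$-classes of Schubert varieties in the flag variety, and they form the basis dual to the cells of the Bruhat decomposition under the Euler characteristic pairing \cite{Br05,FL94}. Several other bases of the polynomial ring are called ``$K$-theoretic'' because their combinatorics resembles that of $\groth{w}$ \cite{MPS21}. The best known are the Lascoux polynomials $\las{\alpha}$ \cite{La01} and the Lascoux atoms $\atom{\alpha}$ \cite{Mo16}, which deform the key polynomials and the Demazure atoms \cite{LS90}, and the glide polynomials $\glide{\alpha}$ \cite{PS19}. The vexillary Grothendieck polynomials are Lascoux polynomials, and so these few inherit a geometric meaning \cite{Bu02,KMY09}. In general the name has rested on analogy.

Nadeau, Spink and Tewari \cite{NST26} recently went beyond analogy for a new basis, the grove polynomials $\grovepoly{F}$. They showed that this basis is dual to an affine paving of the quasisymmetric flag variety of \cite{BGNST}, which is a reducible union of toric varieties. They also pointed out that no such interpretation was known for Lascoux or glide polynomials.

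In this paper we give one, and we find that no new variety is needed. It is enough to cut the usual flag variety into cells in a new way. The Schubert cell containing a flag is found by Gaussian elimination, taking as pivot of each row its last nonzero entry in a fixed order on the columns. If we let the order depend on the pivots found so far, then we still obtain an affine paving. We call it a \emph{pivot paving}.

Our main result concerns the smooth Schubert variety
$$Y_{m,n}=\{\FF_1\subset\cdots\subset\FF_n\subset\CC^{m+n}\mid \dim\FF_i=i,\ \FF_i\subset\langle e_1,\ldots,e_{m+i}\rangle\}.$$
Each row brings one new column $e_{m+i}$. Putting it at the end of the order gives the Schubert cells. Putting it in the place of the previous pivot gives a different paving
$$Y_{m,n}=\bigsqcup_{\alpha\in\{0,\ldots,m\}^n}\cell{\alpha},\qquad \cell{\alpha}\cong\Aff^{|\alpha|}.$$
The dense cell is the space of $n\times m$ matrices. Let $X_\alpha\subset Y_{m,n}$ be the closure of the coordinate subspace on which the last $\alpha_i$ entries of row $i$ vanish, and let $\varphi:\widetilde X_\alpha\to X_\alpha$ be any resolution of singularities. Writing $\alpha^\vee=(m-\alpha_1,\ldots,m-\alpha_n)$, we prove in Theorem~\ref{thm:main} that at $\beta=-1$
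$$\chi\bigl(\las{\gamma}\cdot[\OO_{\cell{\alpha}}]\bigr)=\delta_{\alpha,\gamma},\qquad
[\OO_{\cell{\alpha}}]=[\det\FF_n]\cdot\atom{\alpha^\vee},\qquad
\varphi_*[\OO_{\widetilde X_\alpha}]=\las{\alpha}.$$
Thus Lascoux polynomials have analogues of both geometric meanings of Grothendieck polynomials. In cohomology, key polynomials and Demazure atoms become fundamental classes of irreducible varieties, and their orthogonality \cite{FuLa09} becomes Poincar\'e duality on $Y_{m,n}$. We do not know whether $X_\alpha$ always has rational singularities, which is why the third identity is stated for a resolution.

As in \cite{NST26}, the link between algebra and geometry is a family of extractors built from isobaric divided differences and Bergeron--Sottile operators. The new algebraic input is an exchange relation (Lemma~\ref{lem:exchange}), which shows that a Demazure operator acts on our extractors by swapping two rows of the elimination.

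Two further pivot rules give the glide and grove polynomials of any bounded degree on the ordinary flag variety (Theorem~\ref{thm:glidegrove}). Grothendieck polynomials are known to expand positively in all three bases, by three different combinatorial arguments \cite{SY23,PS19,NST26}; the Lascoux case was a conjecture of Reiner--Yong \cite{RY21}. We show that these results have a common cause. If $Z$ is any smooth affine variety mapping to any $G/P$, and $X_w$ is a Schubert variety, then
$$(-1)^{\dim Z-\operatorname{codim}X_w}\,\chi\bigl([\OO_{X_w}]\cdot[\OO_Z]\bigr)\ge0$$
by Theorem~\ref{thm:affine}. This is a counterpart for affine varieties of Brion's theorem on closed subvarieties \cite{Br02}, and it gives a positive expansion for every affine paving.

\section{Background}

We let $\NN=\{0,1,2,\ldots\}$, and write $|\alpha|=\alpha_1+\cdots+\alpha_n$ for $\alpha\in\NN^n$. Let $\beta$ be a parameter. Our operators act on $\ZZ[\beta][x_1,x_2,\ldots]$, and $\poly_n$ denotes the subring $\ZZ[\beta][x_1,\ldots,x_n]$. A polynomial inside a composite of operators stands for multiplication by it, and $\ct$ sets all $x_i$ to zero. In geometric statements we work over $\CC$ and set $\beta=-1$.

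\subsection{Operators}

Let $s_i$ swap $x_i$ and $x_{i+1}$. We use the operators
$$\partial_i=\frac{\idem-s_i}{x_i-x_{i+1}},\qquad \pi_i=\partial_i(1+\beta x_{i+1}),\qquad \cpi_i=\pi_i+\beta=(1+\beta x_i)\partial_i.$$
Each of the three families satisfies the braid relations. For $a\ge0$ we abbreviate
$$\pi_{[i,a]}=\pi_{i+a-1}\cdots\pi_{i+1}\pi_i\qquad\text{and}\qquad\cpi_{[i,a]}=\cpi_{i+a-1}\cdots\cpi_{i+1}\cpi_i,$$
both being the identity when $a=0$. The \emph{Bergeron--Sottile operators} are
$$\rope{j}f=f(x_1,\ldots,x_{j-1},0,x_j,x_{j+1},\ldots).$$
The operator $\rope{j}$ commutes with all operators that involve only $x_1,\ldots,x_{j-1}$. Direct substitution gives, for $j\le k$,
\begin{equation}\label{eq:relations}
\rope{k}\rope{j}=\rope{j}\rope{k+1},\qquad \rope{j}\cpi_{k+1}=\cpi_k\rope{j},\qquad \rope{j}x_j=0,\qquad \rope{j}\cpi_jx_j=\rope{j+1}.
\end{equation}
The same relations hold with $\pi$ in place of $\cpi$.

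\subsection{Lascoux polynomials}

Set $\dope{i}=\pi_ix_i$. This operator is linear over the polynomials symmetric in $x_i,x_{i+1}$ and is a projection onto them. By the Leibniz rule,
$$\cdope{i}\coloneqq\dope{i}-\idem=x_{i+1}\cpi_i.$$

\begin{defn}
The \emph{Lascoux polynomials} $\las{\alpha}$ and \emph{Lascoux atoms} $\atom{\alpha}$, for $\alpha\in\NN^n$, both equal $\xl^\alpha$ when $\alpha$ is weakly decreasing. For $\alpha_i>\alpha_{i+1}$ they satisfy
$$\las{s_i\alpha}=\dope{i}\las{\alpha}\qquad\text{and}\qquad\atom{s_i\alpha}=\cdope{i}\atom{\alpha}.$$
\end{defn}

Their components of lowest degree $|\alpha|$ are the key polynomials and the Demazure atoms respectively.

\subsection{Classes of cells}

For a vector space $U$, let $\fl(k;U)$ be the variety of flags $\FF_1\subset\cdots\subset\FF_k\subset U$ with $\dim\FF_i=i$, and write $\fl(k;N)$ when $U=\CC^N$. We regard polynomials in $x_1,\ldots,x_k$ as $K$-classes through $x_i=1-[\FF_i/\FF_{i-1}]$. The following fact says precisely what we mean by the structure sheaf of a cell.

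\begin{fact}[{\cite[Theorem 2.1]{BSY10}, at $y=0$}]\label{fact:motivic}
Let $X$ be a smooth projective variety. There is a unique way to assign a class $[\OO_Z]\in K(X)$ to each morphism $\varphi:Z\to X$ so that the class is additive over decompositions of $Z$ into locally closed subvarieties, and is the usual pushforward of the structure sheaf when $Z$ is smooth and projective.
\end{fact}

Uniqueness holds because, by resolution of singularities, every $Z$ is an integer combination of smooth projective varieties over $X$. Suppose that $Z=\overline Z\setminus D$, where $\overline Z$ is smooth and projective, $D$ is a simple normal crossings divisor, and $\varphi$ extends to $\overline Z$. Then inclusion--exclusion gives
\begin{equation}\label{eq:snc}
[\OO_Z]=\varphi_*[\OO_{\overline Z}(-D)].
\end{equation}
We write $\chi(Z,f)=\chi(f\cdot[\OO_Z])$ for $f\in K(X)$. If $f$ is pulled back along a morphism $X\to X'$, then $\chi(Z,f)$ may be computed on either $X$ or $X'$.

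\section{Lascoux extractors}

\begin{defn}
For $i\ge1$ and $a\ge0$ let $\aope{i,a}=\cpi_{[i,a]}\rope{i+a+1}$. The \emph{Lascoux extractor} of $\alpha\in\NN^n$ is
$$\aope{\alpha}=\aope{1,\alpha_1}\aope{2,\alpha_2}\cdots\aope{n,\alpha_n}.$$
\end{defn}

Deleting the $\rope{j}$ from this word leaves the operator $\cpi_w$, for $w$ the permutation with Lehmer code $\alpha$, and that operator extracts the coefficient of $\groth{w}$. The goal of this section is to identify what $\aope{\alpha}$ extracts.

\begin{thm}\label{thm:extractors}
For $\alpha,\gamma\in\NN^n$ we have $\ct\aope{\alpha}\las{\gamma}=\delta_{\alpha,\gamma}$. Every $f\in\poly_n$ has the finite expansion
$$f=\sum_{\alpha\in\NN^n}(\ct\aope{\alpha}f)\,\las{\alpha}.$$
\end{thm}

\begin{eg}
On $\poly_3$ we have $\aope{200}=\cpi_2\cpi_1\rope{3}$. It annihilates $\las{101}=x_1(x_2+x_3+\beta x_2x_3)$, because $\rope{3}\las{101}=x_1x_2$ is symmetric. It sends $\las{200}=x_1^2$ to $(1+\beta x_1)(1+\beta x_2)$, which has constant term $1$.
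\end{eg}

\subsection{The exchange relation}

\begin{lem}\label{lem:intertwine}
For $i\ge1$ and $a\ge0$ we have
$$\cpi_{[i,a]}\cpi_{[i+1,a]}\cdope{i}=\cdope{i+a}\cpi_{[i,a]}\cpi_{[i+1,a]}\quad\text{and}\quad\pi_{[i,a]}\pi_{[i+1,a]}\dope{i}=\dope{i+a}\pi_{[i,a]}\pi_{[i+1,a]}.$$
\end{lem}

\begin{proof}
We have $\cpi_{[i,a]}\cpi_{[i+1,a]}=(\cpi_{i+a-1}\cpi_{i+a})\cdots(\cpi_i\cpi_{i+1})$, and likewise for $\pi$. So it is enough to treat $a=1$, and we may take $i=1$. From $\cpi_2x_2=x_3\cpi_2+(1+\beta x_2)$ and the braid relation,
$$\cpi_1\cpi_2\,x_2\cpi_1=x_3\cpi_2\,\cpi_1\cpi_2+\cpi_1(1+\beta x_2)\cpi_1.$$
The last term is zero since $(1+\beta x_2)\cpi_1f=(1+\beta x_1)(1+\beta x_2)\partial_1f$ is symmetric in $x_1,x_2$. Similarly, from the braid relation and $\pi_1x_1=x_2\pi_1+(1+\beta x_2)$,
$$\pi_1\pi_2\,\pi_1x_1=\pi_2\pi_1x_1\pi_2=\pi_2x_2\,\pi_1\pi_2+\pi_2(1+\beta x_2)\pi_2.$$
The last term is $\partial_2(1+\beta x_2)(1+\beta x_3)\pi_2$, which is zero for the same reason.
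\end{proof}

\begin{lem}\label{lem:exchange}
For $a\le b$ we have
$$\aope{i,a}\aope{i+1,b}\cdope{i}=\begin{cases}\aope{i,b}\aope{i+1,a}&a<b,\\0&a=b.\end{cases}$$
\end{lem}

\begin{proof}
We may take $i=1$. Put $P=\cpi_{[1,a]}\cpi_{[2,a]}$. Since $\cpi_{[1,a]}$ involves only $x_1,\ldots,x_{a+1}$,
$$\aope{1,a}\aope{2,b}=\rope{a+2}\,(\cpi_{b+1}\cdots\cpi_{a+2})\,P\,\rope{b+3}.$$
The operator $\cdope{1}$ commutes with $\rope{b+3}$, so Lemma~\ref{lem:intertwine} gives
$$\aope{1,a}\aope{2,b}\cdope{1}=\rope{a+2}\,(\cpi_{b+1}\cdots\cpi_{a+2})\,x_{a+2}\,\cpi_{a+1}P\,\rope{b+3}.$$
If $a=b$, then the product in parentheses is empty and $\rope{a+2}x_{a+2}=0$. If $a<b$, then by \eqref{eq:relations} the right side equals
$$(\cpi_b\cdots\cpi_{a+2})\,\rope{a+3}\,\cpi_{a+1}P\,\rope{b+3}
=\cpi_{[1,b]}\cpi_{[2,a]}\rope{a+3}\rope{b+3}
=\cpi_{[1,b]}\cpi_{[2,a]}\rope{b+2}\rope{a+3}.$$
As $b+2>a+2$, we may move $\rope{b+2}$ to the left of $\cpi_{[2,a]}$. The result is $\aope{1,b}\aope{2,a}$.
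\end{proof}

The operator $\dope{i}$ commutes with $\aope{j,a}$ for $j\ge i+2$, and $\cdope{i}\dope{i}=0$. Hence Lemma~\ref{lem:exchange} implies, for $1\le i<n$,
\begin{equation}\label{eq:AD}
\aope{\alpha}\dope{i}=\begin{cases}\aope{\alpha}+\aope{s_i\alpha}&\alpha_i<\alpha_{i+1},\\\aope{\alpha}&\alpha_i=\alpha_{i+1},\\0&\alpha_i>\alpha_{i+1}.\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:extractors}}

We first treat the dominant monomials.

\begin{lem}\label{lem:dominant}
If $\lambda\in\NN^n$ is weakly decreasing, then $\ct\aope{\alpha}\xl^\lambda=\delta_{\alpha,\lambda}$ for all $\alpha\in\NN^n$.
\end{lem}

\begin{proof}
We induct on $n+|\lambda|$, the case $n=0$ being trivial. If $\lambda_n=0$, then $\aope{n,a}\xl^\lambda=\delta_{a,0}\xl^\lambda$, and we reduce to $n-1$.

Suppose that $\lambda_n>0$, and let $\bm 1=(1,\ldots,1)$. By \eqref{eq:relations} we have $\rope{i}\aope{i,0}x_i=0$, while for $a\ge1$
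$$\rope{i}\aope{i,a}x_i=\cpi_{[i,a-1]}\rope{i}\cpi_ix_i\rope{i+a+1}=\cpi_{[i,a-1]}\rope{i+1}\rope{i+a+1}=\aope{i,a-1}\rope{i+1}.$$
Since $\ct=\ct\rope{1}$, and $x_i$ commutes with $\aope{j,a}$ for $j>i$, we have
$$\ct\aope{\alpha}\xl^\lambda=\ct\rope{1}(\aope{1,\alpha_1}x_1)\cdots(\aope{n,\alpha_n}x_n)\,\xl^{\lambda-\bm 1}.$$
Now move $\rope{1}$ to the right. We obtain zero if some $\alpha_i=0$, and otherwise we obtain $\ct\aope{\alpha-\bm 1}\xl^{\lambda-\bm 1}$, which equals $\delta_{\alpha,\lambda}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extractors}]
By Lemma~\ref{lem:dominant} the duality holds when $\gamma$ is weakly decreasing. Suppose that it holds for $\gamma$, and that $\gamma_i>\gamma_{i+1}$. By \eqref{eq:AD}, the value $\ct\aope{\alpha}\las{s_i\gamma}=\ct\aope{\alpha}\dope{i}\las{\gamma}$ is $\delta_{s_i\alpha,\gamma}$ if $\alpha_i<\alpha_{i+1}$, and is zero otherwise. So the duality holds for $s_i\gamma$, and hence for all $\gamma$.

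The polynomials in $\poly_n$ of degree at most $m$ in each variable form a free $\ZZ[\beta]$-module of rank $(m+1)^n$. It is preserved by $\dope{1},\ldots,\dope{n-1}$, so it contains the $(m+1)^n$ polynomials $\las{\gamma}$ with $\gamma\in\{0,\ldots,m\}^n$. These admit dual functionals, so they form a basis of it. The expansion follows.
\end{proof}

\section{Pivot pavings}

Let $e_1,\ldots,e_N$ be the standard basis of $\CC^N$. The flag \emph{spanned} by independent vectors $(v_1,\ldots,v_k)$ is the one with $\FF_i=\langle v_1,\ldots,v_i\rangle$.

\subsection{Pivot rules}

\begin{defn}\label{defn:pivot}
Consider the sequences $\alpha\in\NN^n$ with $\alpha_i\le N-i$. A \emph{pivot rule} on $\fl(n;N)$ assigns to each such $\alpha$ a sequence of basis vectors $p_1,\ldots,p_n$, called \emph{pivots}, as follows. At step $i$ the rule specifies an ordering $(c_0,\ldots,c_{N-i})$ of the basis vectors other than $p_1,\ldots,p_{i-1}$. This ordering may depend only on $\alpha_1,\ldots,\alpha_{i-1}$. We then set $p_i=c_{\alpha_i}$. The \emph{cell} $\cell{\alpha}$ consists of the flags spanned by $(v_1,\ldots,v_n)$ with
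\begin{equation}\label{eq:row}
v_i\in p_i+\langle c_0,\ldots,c_{\alpha_i-1}\rangle,
\end{equation}
where the $c_j$ are those of step $i$.
\end{defn}

Always ordering by index gives the Schubert cells, labeled by their Lehmer codes.

\begin{lem}\label{lem:paving}
For any pivot rule, the cells $\cell{\alpha}\cong\Aff^{|\alpha|}$ form an affine paving of $\fl(n;N)$. That is, they partition it, and the union of any lexicographically initial set of cells is closed.
\end{lem}

\begin{proof}
We induct on $n$. On the cell of $(\alpha_1,\ldots,\alpha_{n-1})$ in $\fl(n-1;N)$, the coefficients of $p_1,\ldots,p_{n-1}$ in $v_1,\ldots,v_{n-1}$ form a unitriangular matrix. So $(c_0,\ldots,c_{N-n})$ is a basis of $\CC^N/\FF_{n-1}$ at every point of this cell. The preimage of the cell in $\fl(n;N)$ is therefore its product with $\PP^{N-n}$, and \eqref{eq:row} is the standard paving of the second factor.
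\end{proof}

\subsection{The class of a cell}

We can compute $[\OO_{\cell{\alpha}}]$ when the order changes only through the insertion of columns that have not been used before.

\begin{defn}
An \emph{insertion sequence} for $\alpha\in\NN^n$ consists of lists $L_1,\ldots,L_n$ of distinct basis vectors, with $|L_i|>\alpha_i$, subject to the following condition. Write $L_i=(c_0,c_1,\ldots)$ and $p_i=c_{\alpha_i}$. Then $L_{i+1}$ is obtained from $L_i$ by deleting $p_i$ and inserting, in any positions, some \emph{new} vectors that occur in none of $L_1,\ldots,L_i$. All entries of $L_1$ count as new.

The \emph{cell} of the sequence is defined by \eqref{eq:row}. We let $\mathsf{R}^{(i)}$ be the operator that sets $x_{i+j}=0$ for each new entry $c_j$ of $L_i$, and then renumbers the remaining variables consecutively.
\end{defn}

\begin{prop}\label{prop:class}
Let $Z\subset\fl(n;N)$ be the cell of an insertion sequence for $\alpha$, and let $\widetilde Z$ be a resolution of singularities of its closure. For $f\in\poly_n$,
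\begin{align*}
\chi(Z,f)&=\ct\,\mathsf{R}^{(1)}\cpi_{[1,\alpha_1]}\,\mathsf{R}^{(2)}\cpi_{[2,\alpha_2]}\cdots\mathsf{R}^{(n)}\cpi_{[n,\alpha_n]}\,f,\\
\chi(\widetilde Z,f)&=\ct\,\mathsf{R}^{(1)}\pi_{[1,\alpha_1]}\,\mathsf{R}^{(2)}\pi_{[2,\alpha_2]}\cdots\mathsf{R}^{(n)}\pi_{[n,\alpha_n]}\,f.
\end{align*}
\end{prop}

The proof uses two standard moves: the pattern maps of Bergeron--Sottile \cite{BS98}, and the $\PP^1$-bundles of a Bott--Samelson resolution. The cells of \cite{BGNST,NST26} are built from the same two moves.

\begin{lem}\label{lem:moves}
Let $\varphi:Z\to\fl(k;U)$ be a morphism.
\begin{enumerate}[label=(\roman*)]
\item Let $e\notin U$ and $j\le k+1$. Let $Z'$ be $Z$, mapped to $\fl(k+1;U\oplus\CC e)$ by inserting $e$ in position $j$ of a sequence spanning $\varphi(z)$. Then $\chi(Z',f)=\chi(Z,\rope{j}f)$.
\item Let $j<k$. Let $Z^j$ consist of the pairs $(z,\FF)$ such that $\FF_l=\varphi(z)_l$ for $l\ne j$, mapped to $\fl(k;U)$ by $\FF$. Let $\mathring Z^j\subset Z^j$ be the open set where $\FF_j\ne\varphi(z)_j$. Then $\chi(Z^j,f)=\chi(Z,\pi_jf)$ and $\chi(\mathring Z^j,f)=\chi(Z,\cpi_jf)$.
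\end{enumerate}
\end{lem}

\begin{proof}
All terms are additive in $Z$, so we may assume that $Z$ is smooth and projective. In (i), the $j$th tautological line bundle becomes trivial and the later ones are shifted. In (ii), $Z^j\to Z$ is the $\PP^1$-bundle $\PP(\FF_{j+1}/\FF_{j-1})$, and pushforward along it is $\pi_j$ \cite{FL94}. The complement of $\mathring Z^j$ is a section, which contributes $\chi(Z,f)$, and $\cpi_j=\pi_j-\idem$ at $\beta=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Consider the family of flags spanned by $(v_1,\ldots,v_{i-1},L_i)$, parametrized by $\Aff^{\alpha_1+\cdots+\alpha_{i-1}}$. For $i=1$ it is a point. The move $Z\mapsto\mathring Z^j$ replaces the vectors $(u,u')$ in positions $j,j+1$ by $(u'+tu,u)$, with $t\in\CC$ a new parameter. Apply it for $j=i+\alpha_i-1,\ldots,i+1,i$ in turn. This carries $p_i$ to position $i$ and adds to it arbitrary multiples of the vectors it passes. We obtain the family spanned by $(v_1,\ldots,v_i,L_i\setminus p_i)$.

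These flags lie in the span of $L_1\cup\cdots\cup L_i$, so move (i) can be used to insert the new vectors of $L_{i+1}$. After $n$ rounds we forget all but the first $n$ subspaces and arrive at $Z$. Lemma~\ref{lem:moves} now gives the first formula.

If we use $Z^j$ instead of $\mathring Z^j$ throughout, then we obtain a tower of $\PP^1$-bundles which maps to $\fl(n;N)$ and contains $Z$ as a dense open set. It is a resolution of the closure of $Z$, and Lemma~\ref{lem:moves} gives the second formula for it. The value does not depend on the resolution. Indeed, any two are dominated by a third, and a birational morphism $g$ of smooth projective varieties satisfies $Rg_*\OO=\OO$.
\end{proof}

\section{The Lascoux paving and key varieties}

Fix $m\ge0$, and let $Y=Y_{m,n}\subset\fl(n;m+n)$ be defined by $\FF_i\subset\langle e_1,\ldots,e_{m+i}\rangle$. This Schubert variety is one of the partition varieties of Ding \cite{Di97}. It is a tower of $n$ bundles with fiber $\PP^m$. Hence $K(Y)$ is free of rank $(m+1)^n$, and is generated as a ring by $x_1,\ldots,x_n$. For $\alpha\in\{0,\ldots,m\}^n$ we write $\alpha^\vee=(m-\alpha_1,\ldots,m-\alpha_n)$.

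\begin{defn}\label{defn:lascouxcell}
For $\alpha\in\{0,\ldots,m\}^n$, let $L_1=(e_1,\ldots,e_{m+1})$, and obtain $L_{i+1}$ from $L_i$ by overwriting the pivot $p_i$ with $e_{m+i+1}$. The \emph{Lascoux cell} $\cell{\alpha}$ is the cell of this insertion sequence.
\end{defn}

The list $L_i$ depends only on $\alpha_1,\ldots,\alpha_{i-1}$, and it is a basis of $\langle e_1,\ldots,e_{m+i}\rangle/\FF_{i-1}$. So the Lascoux cells are the cells of a pivot rule that lie in $Y$, and they form an affine paving of $Y$.

\begin{defn}
For $\alpha\in\{0,\ldots,m\}^n$, the \emph{key variety} $X_\alpha\subset Y$ is the closure of the set of flags spanned by $(v_1,\ldots,v_n)$ with $v_i\in e_{m+i}+\langle e_1,\ldots,e_{m-\alpha_i}\rangle$.
\end{defn}

\begin{eg}
Take $m=2$, $n=3$ and $\alpha=(2,0,1)$. The lists are $(e_1,e_2,e_3)$, $(e_1,e_2,e_4)$ and $(e_5,e_2,e_4)$. With $v_1,v_2,v_3$ as rows, the Lascoux cell, the Schubert cell with code $\alpha$, and the dense subset of $X_\alpha$ are respectively
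$$\begin{bmatrix}*&*&1&0&0\\1&0&0&0&0\\0&1&0&0&*\end{bmatrix},\qquad
\begin{bmatrix}*&*&1&0&0\\1&0&0&0&0\\0&*&0&1&0\end{bmatrix},\qquad
\begin{bmatrix}0&0&1&0&0\\ *&*&0&1&0\\ *&0&0&0&1\end{bmatrix}.$$
\end{eg}

The rest of this section proves our main result.

\begin{thm}\label{thm:main}
Let $\alpha\in\{0,\ldots,m\}^n$. The following hold in $K(Y)$.
\begin{enumerate}[label=(\roman*)]
\item We have $\chi(\las{\gamma}\cdot[\OO_{\cell{\alpha}}])=\delta_{\alpha,\gamma}$ for all $\gamma\in\NN^n$. The $\las{\gamma}$ with $\gamma\in\{0,\ldots,m\}^n$ form a basis of $K(Y)$, and the other $\las{\gamma}$ vanish in $K(Y)$.
\item We have $[\OO_{\cell{\alpha}}]=(1-x_1)\cdots(1-x_n)\,\atom{\alpha^\vee}$.
\item For any resolution of singularities $\varphi:\widetilde X_\alpha\to X_\alpha$, we have $\varphi_*[\OO_{\widetilde X_\alpha}]=\las{\alpha}$.
\end{enumerate}
\end{thm}

\subsection{A second exchange relation}

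Let $\bope{i,a}=\rope{i+a}\pi_{[i,a]}$ and $\bope{\alpha}=\bope{1,\alpha_1}\cdots\bope{n,\alpha_n}$. The lists
$$L_i=(e_1,\ldots,e_{\alpha_i},e_{m+i},e_{\alpha_i+1},\ldots,e_m)$$
form an insertion sequence for $\alpha$ whose cell is dense in $X_{\alpha^\vee}$. Since $Y=X_{(0,\ldots,0)}$ is smooth, Proposition~\ref{prop:class} gives
\begin{equation}\label{eq:B}
\chi(\widetilde X_{\alpha^\vee},f)=\ct\bope{\alpha}f\qquad\text{and}\qquad\chi(Y,f)=\ct\bope{(m,\ldots,m)}f.
\end{equation}

\begin{lem}\label{lem:exchangeB}
If $\alpha_i\le\alpha_{i+1}$, then $\bope{\alpha}\dope{i}=\bope{s_i\alpha}$.
\end{lem}

\begin{proof}
The operator $\dope{i}$ commutes with $\bope{j,a}$ for $j\ge i+2$. So, after shifting indices, we must show that $\bope{1,a}\bope{2,b}\dope{1}=\bope{1,b}\bope{2,a}$ for $a\le b$. Put $P=\pi_{[1,a]}\pi_{[2,a]}$. By Lemma~\ref{lem:intertwine} and \eqref{eq:relations},
\begin{align*}
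\bope{1,a}\bope{2,b}\dope{1}&=\rope{a+1}\rope{b+2}\,(\pi_{b+1}\cdots\pi_{a+2})\,P\,\dope{1}\\
&=\rope{b+1}\rope{a+1}\,(\pi_{b+1}\cdots\pi_{a+2})\,\pi_{a+1}x_{a+1}P\\
&=\rope{b+1}\,(\pi_b\cdots\pi_{a+1})\,\rope{a+2}P.
\end{align*}
Moving $\rope{a+2}$ past $\pi_{[1,a]}$ gives $\bope{1,b}\bope{2,a}$.
\end{proof}

\begin{cor}\label{cor:adjoint}
For $1\le i<n$ and $f,g\in\poly_n$ we have $\chi(Y,g\,\dope{i}f)=\chi(Y,f\,\dope{i}g)$. The same holds for $\cdope{i}$.
\end{cor}

\begin{proof}
By \eqref{eq:B} and Lemma~\ref{lem:exchangeB} we have $\chi(Y,\dope{i}h)=\chi(Y,h)$ for all $h\in\poly_n$. Since $\dope{i}f$ is symmetric in $x_i,x_{i+1}$, taking $h=g\,\dope{i}f$ gives $\chi(Y,g\,\dope{i}f)=\chi(Y,(\dope{i}g)(\dope{i}f))$. The right side is symmetric in $f$ and $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the case in which the varieties are smooth.

\begin{lem}\label{lem:increasing}
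If $\alpha$ is weakly increasing, then $X_{\alpha^\vee}$ is smooth, and
$$[\OO_{X_{\alpha^\vee}}]=\xl^{\alpha^\vee},\qquad[\OO_{\cell{\alpha}}]=(1-x_1)\cdots(1-x_n)\,\xl^{\alpha^\vee}.$$
\end{lem}

\begin{proof}
The subspaces $U_i=\langle e_1,\ldots,e_{\alpha_i+1},e_{m+2},\ldots,e_{m+i}\rangle$ are nested. So $X=\{\FF\mid\FF_i\subset U_i\text{ for all }i\}$ is a tower of projective bundles with fibers $\PP^{\alpha_i}$. For $2\le j\le m+1$ let $k_j=\#\{i\mid\alpha_i\le j-2\}$. The coordinate functions $e_j^*$ give a section of $\bigoplus_j\FF_{k_j}^*$ on $Y$ with zero scheme $X$, and the rank $\sum_jk_j=|\alpha^\vee|$ is the codimension of $X$. The Koszul complex gives
$$[\OO_X]=\prod_jx_1\cdots x_{k_j}=\xl^{\alpha^\vee}.$$
A cyclic shift of $e_1,\ldots,e_{m+1}$ preserves $Y$ and the $x_i$. It carries $X$ to the irreducible variety defined by $\FF_i\subset\langle e_1,\ldots,e_{\alpha_i},e_{m+1},\ldots,e_{m+i}\rangle$. This variety contains $X_{\alpha^\vee}$ and has the same dimension, so the two are equal. This proves the claims about $X_{\alpha^\vee}$.

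In Definition~\ref{defn:lascouxcell}, the pivots $p_1,\ldots,p_{i-1}$ and the first $\alpha_i+1$ entries of $L_i$ form a basis of $U_i$. The pivot $p_i$ is $e_{m+i}$ if $i>1$ and $\alpha_i=\alpha_{i-1}$, and is $e_{\alpha_i+1}$ otherwise. In both cases its coordinate function vanishes on $U_{i-1}$, where $U_0=0$, and so defines a section of $(\FF_i/\FF_{i-1})^*$ on $X$. Its zero locus $D_i$ is a bundle of hyperplanes at the $i$th stage of the tower, and is empty if $\alpha_i=0$. Thus $D_1+\cdots+D_n$ has simple normal crossings, and its complement is $\cell{\alpha}$. Since $[\OO_X(-D_i)]=1-x_i$, the last formula follows from \eqref{eq:snc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a Lascoux cell we have $\mathsf{R}^{(i+1)}=\rope{i+\alpha_i+1}$. The operator $\rope{n+\alpha_n+1}$ fixes $\poly_n$, so Proposition~\ref{prop:class} gives
\begin{equation}\label{eq:A}
\chi(\cell{\alpha},f)=\ct\aope{\alpha}f.
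\end{equation}
The duality in (i) is now Theorem~\ref{thm:extractors}. It shows that the map $K(Y)\to\ZZ^{(m+1)^n}$ given by pairing with the cells is surjective. Comparing ranks, this map is an isomorphism, which proves the rest of (i). In particular, a class in $K(Y)$ is determined by its pairings with all polynomials.

By Lemma~\ref{lem:increasing}, (ii) holds when $\alpha$ is weakly increasing. Suppose that it holds for $\alpha$, and that $\alpha_i<\alpha_{i+1}$. Write $\Theta$ for the symmetric polynomial $(1-x_1)\cdots(1-x_n)$. By \eqref{eq:AD}, \eqref{eq:A} and Corollary~\ref{cor:adjoint},
$$\chi(\cell{s_i\alpha},f)=\chi(\cell{\alpha},\cdope{i}f)=\chi\bigl(Y,\Theta\,\atom{\alpha^\vee}\,\cdope{i}f\bigr)=\chi\bigl(Y,f\,\Theta\,\cdope{i}\atom{\alpha^\vee}\bigr).$$
As $\cdope{i}\atom{\alpha^\vee}=\atom{(s_i\alpha)^\vee}$, we obtain (ii) for $s_i\alpha$.

By Lemma~\ref{lem:increasing}, (iii) holds when $\alpha$ is weakly decreasing. Suppose that it holds for $\alpha$, and that $\alpha_i>\alpha_{i+1}$. By \eqref{eq:B}, Lemma~\ref{lem:exchangeB} applied to $\alpha^\vee$, and Corollary~\ref{cor:adjoint},
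$$\chi(\widetilde X_{s_i\alpha},f)=\chi(\widetilde X_\alpha,\dope{i}f)=\chi(Y,\las{\alpha}\,\dope{i}f)=\chi(Y,f\,\las{s_i\alpha}).$$
This gives (iii) for $s_i\alpha$ and completes the proof.
\end{proof}

Taking leading terms of Chern characters gives the cohomological statement, in which $x_i=-c_1(\FF_i/\FF_{i-1})$.

\begin{cor}
In $H^\bullet(Y)$, the fundamental class of $X_\alpha$ is the key polynomial of $\alpha$, and that of the closure of $\cell{\alpha}$ is the Demazure atom of $\alpha^\vee$. These two families are Poincar\'e dual bases.
\end{cor}

\begin{rem}
The duality between keys and atoms is a theorem of Fu--Lascoux \cite{FuLa09}. Parts (i) and (ii) of Theorem~\ref{thm:main} give its $K$-theoretic form $\chi(Y,\Theta\,\las{\gamma}\,\atom{\alpha^\vee})=\delta_{\alpha,\gamma}$. Whenever $X_\alpha$ has rational singularities, (iii) says that $\las{\alpha}$ is the class of its structure sheaf. Whether this is always the case remains open.
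\end{rem}

\section{Glide and grove polynomials}

We first recall the two families.

\begin{defn}
For $\gamma\in\NN^n$, let $r_1\le\cdots\le r_k$ be the word with $\gamma_j$ copies of $j$. A \emph{filling} of $\gamma$ is a sequence of nonempty sets $S_j\subset\{1,\ldots,r_j\}$ such that $\max S_j\le\min S_{j+1}$, with strict inequality when $r_j<r_{j+1}$. The \emph{glide polynomial} is the sum over fillings
$$\glide{\gamma}=\sum_{(S_1,\ldots,S_k)}\ \prod_{j=1}^k\Bigl(\beta^{|S_j|-1}\prod_{q\in S_j}x_q\Bigr).$$
\end{defn}

To recover the definition in \cite{PS19}, record the number of occurrences of each $q$, and color that number red if $q$ is a nonminimal element of some $S_j$.

Every indexed forest has a unique factorization $F_\gamma=1^{\gamma_1}\cdot2^{\gamma_2}\cdots$ in the Thompson monoid \cite{NST24a}, where right multiplication by $i$ splits the $i$th leaf in two. We write $\grovepoly{\gamma}$ for the grove polynomial of $F_\gamma$ \cite[Section 3]{NST26}. It lies in $\poly_n$ when $\gamma\in\NN^n$.

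\begin{thm}\label{thm:glidegrove}
Let $M\ge1$ and $N\ge n(M+n+1)$. There is a pivot paving of $\fl(n;N)$ such that
$$\chi(\glide{\gamma}\cdot[\OO_{\cell{\alpha}}])=\delta_{\alpha,\gamma}$$
for every cell $\cell{\alpha}$ and every $\gamma\in\NN^n$ with $\deg\glide{\gamma}\le M$. There is another with the same property for the $\grovepoly{\gamma}$.
\end{thm}

\subsection{Extractors}

The quasisymmetric divided difference $\tope{i}=x_i^{-1}(\rope{i+1}-\rope{i})$ of \cite{NST24a} preserves $\poly_n$. It satisfies $\tope{i}=\rope{i}\cpi_i$ and $(1+\beta x_i)\tope{i}=\rope{i+1}\cpi_i$. For $a\ge1$ we define
\begin{equation}\label{eq:Gamma}
\Gamma_{i,a}\coloneqq(1+\beta x_i)\tope{i}^a=\rope{i+1}\rope{i}^{a-1}\cpi_{[i,a]},\qquad\Phi_{i,a}\coloneqq\Gamma_{i,a}\rope{i+2}^n,
\end{equation}
where the second expression for $\Gamma_{i,a}$ comes from \eqref{eq:relations}. On $\poly_n$, the operator $\rope{i+2}^n$ sets all variables after $x_{i+1}$ to zero. We let $\Gamma_{i,0}=\Phi_{i,0}=\idem$, and put $\Gamma_\alpha=\Gamma_{1,\alpha_1}\cdots\Gamma_{n,\alpha_n}$ and $\Phi_\alpha=\Phi_{1,\alpha_1}\cdots\Phi_{n,\alpha_n}$. The operators $\Phi_\alpha$ deform the slide extractors of \cite{NST24b}.

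\begin{lem}\label{lem:glideextract}
For $\alpha,\gamma\in\NN^n$ we have $\ct\Gamma_\alpha\grovepoly{\gamma}=\ct\Phi_\alpha\glide{\gamma}=\delta_{\alpha,\gamma}$.
\end{lem}

\begin{proof}
By \cite[Theorem 4.1]{NST26}, the functional dual to $\grovepoly{\alpha}$ is $\ct$ composed with one operator for each letter $i$ of $1^{\alpha_1}\cdot2^{\alpha_2}\cdots$. This operator is $(1+\beta x_i)\tope{i}$ if the letter splits a right child, and is $\tope{i}$ otherwise. Each copy of $i$ after the first splits a left child. The first copy splits either a right child or a trivial tree. In the latter case the operators to its left only renumber $x_i$, so inserting a factor $1+\beta x_i$ does not change the constant term. Hence this functional is $\ct\Gamma_\alpha$.

For glides, let $\last(\gamma)$ be the position of the last nonzero entry of $\gamma$, with $\last(0)=0$. We claim that $\tope{i}\rope{i+2}^n\glide{\gamma}=0$ unless $\last(\gamma)=i$. If $\last(\gamma)<i$, then $\glide{\gamma}\in\poly_{i-1}$ and the claim is clear. Suppose that $\last(\gamma)>i$. The largest value in a filling occurs only in sets $S_j$ with $r_j=\last(\gamma)$. So replacing $i$ by $i+1$ is a bijection from the fillings with values in $\{1,\ldots,i\}$ to those with values in $\{1,\ldots,i-1,i+1\}$, and the claim follows.

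Now suppose that $\last(\gamma)=i$, and let $\epsilon_i$ be the $i$th unit vector. A filling that uses $i$ has $i\in S_k$. Delete this occurrence. If $S_k=\{i\}$ we obtain an arbitrary filling of $\gamma-\epsilon_i$, and otherwise we obtain an arbitrary filling of $\gamma$ that avoids $i$. Therefore
$$\tope{i}\glide{\gamma}=\glide{\gamma-\epsilon_i}+\beta\rope{i}\glide{\gamma}\qquad\text{and}\qquad(1+\beta x_i)\tope{i}\glide{\gamma}=\glide{\gamma-\epsilon_i}+\beta\glide{\gamma}.$$
Since $\tope{i}$ annihilates $\poly_{i-1}$, which contains $\rope{i}\glide{\gamma}$, we obtain for $a\ge1$ and all $\gamma$
$$\Phi_{i,a}\glide{\gamma}=\begin{cases}\glide{\gamma-a\epsilon_i}+\beta\glide{\gamma-(a-1)\epsilon_i}&\last(\gamma)=i\text{ and }\gamma_i\ge a,\\0&\text{otherwise.}\end{cases}$$
We conclude by induction on $i=\last(\alpha)$, the case $\alpha=0$ being clear. Let $a=\alpha_i$, so that $\Phi_\alpha=\Phi_{\alpha-a\epsilon_i}\Phi_{i,a}$. By induction, $\ct\Phi_{\alpha-a\epsilon_i}$ takes the value $\delta_{\alpha,\gamma}$ on the first term above. It vanishes on the second term, whose index has nonzero $i$th entry.
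\end{proof}

\subsection{Proof of Theorem~\ref{thm:glidegrove}}

Both pivot rules keep a stack of basis vectors, initially $(e_1,\ldots,e_n)$ with $e_1$ on top. Call a basis vector \emph{unused} if it is neither on the stack nor an earlier pivot. At step $i$, let $c$ be the top of the stack and let $u_1,\ldots,u_M$ be the first $M$ unused vectors. The ordering at this step is
$$(c,\ u_1,\ldots,u_M,\ \text{the rest of the stack},\ \text{the remaining unused vectors}).$$
We then update according to $a=\alpha_i$.
\begin{itemize}
\item If $a=0$, then the pivot is $c$, and we remove it from the stack.
\item If $1\le a\le M$, then the pivot is $u_a$, and we put $u_1,\ldots,u_{a-1}$ on top of the stack. In the glide rule only, we then insert $n$ unused vectors directly beneath the top of the stack.
\item If $a>M$, then each later ordering is obtained from the previous one by deleting the pivot.
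\end{itemize}
The stack is nonempty at each step, and the bound on $N$ provides enough unused vectors.

Suppose first that all $\alpha_i\le M$. Let $L_i$ be the stack if $\alpha_i=0$, and if $\alpha_i=a\ge1$ let
$$L_i=(u_1,\ldots,u_{a-1},\ c,\ u_a,\ \text{the rest of the stack}).$$
These lists form an insertion sequence. Its cell is $\cell{\alpha}$, because \eqref{eq:row} depends only on the pivot and on the set of vectors before it. The insertion of $u_1,\ldots,u_a$ contributes the operator $\rope{i+1}\rope{i}^{a-1}$, and the extra insertion in the glide rule contributes $\rope{i+2}^n$. By Proposition~\ref{prop:class} and \eqref{eq:Gamma}, $\chi(\cell{\alpha},f)$ is $\ct\Gamma_\alpha f$ for the grove rule and $\ct\Phi_\alpha f$ for the glide rule. Now apply Lemma~\ref{lem:glideextract}.

Suppose instead that $\alpha_i>M$ for some $i$, and take the first such $i$. Using the full orderings as the lists from step $i$ on, we again have an insertion sequence for $\cell{\alpha}$. No operator in Proposition~\ref{prop:class} raises the degree in the $x$ variables, and
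$$\cpi_{[i,a]}=(1+\beta x_i)\cdots(1+\beta x_{i+a-1})\,\partial_{i+a-1}\cdots\partial_i$$
annihilates polynomials of degree less than $a$. So $\chi(\cell{\alpha},f)=0$ whenever $\deg f\le M$. This is the required value, since $|\gamma|\le M$ forces $\gamma\ne\alpha$.\qed

\section{Positivity for arbitrary pavings}

In this section $X=G/P$ is any flag variety, and $X_w\subset X$ is a Schubert variety of codimension $\ell(w)$. Here $[\OO_{X_w}]$ is the class of its structure sheaf in the usual sense.

\begin{thm}\label{thm:affine}
Let $Z$ be a smooth irreducible affine variety with a morphism to $X$. Then
$$(-1)^{\dim Z-\ell(w)}\,\chi\bigl([\OO_{X_w}]\cdot[\OO_Z]\bigr)\ge0.$$
In particular, for any affine paving of $X$, the Schubert classes expand with alternating signs in the basis dual to the cells.
\end{thm}

We follow Brion's method of general translates \cite{Br02}. The vanishing comes from the Hodge-theoretic injectivity argument of Esnault--Viehweg \cite{EV92}. For a related sign theorem on topological Euler characteristics, see \cite{SSW23}.

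\begin{proof}
Write $Z=\overline Z\setminus D$ as in \eqref{eq:snc}, and let $\widetilde X_w\to X_w$ be a resolution. Schubert varieties have rational singularities \cite{Br05}, so the structure sheaf of $\widetilde X_w$ pushes forward to $[\OO_{X_w}]$. For general $g\in G$ set
$$W=\overline Z\times_Xg\widetilde X_w\qquad\text{and}\qquad d=\dim Z-\ell(w).$$
Apply Kleiman's theorem \cite{Kl74} to $\overline Z$ and to the strata of $D$. It shows that $W$ is empty or smooth of pure dimension $d$, and that the preimage $E$ of $D$ has simple normal crossings. The variety $W$ is the preimage of the diagonal of $X$ in $\overline Z\times g\widetilde X_w$ and has the expected codimension, so there are no higher Tor terms. Together with Serre duality, this gives
$$\chi\bigl([\OO_{X_w}]\cdot[\OO_Z]\bigr)=\chi(W,\OO_W(-E))=(-1)^d\chi(W,\omega_W(E)).$$
It remains to show that $H^q(W,\omega_W(E))=0$ for $q>0$.

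Let $U=W\setminus E$. The map $U\to Z$ is projective. It is generically finite on each component, by Kleiman's theorem applied to the exceptional locus of $\widetilde X_w$. Hence the higher direct images of $\omega_U$ vanish \cite{GR70}. Since $Z$ is affine, $H^q(U,\omega_U)=0$ for $q>0$.

The sheaf $\omega_W(E)$ is the last term of the logarithmic de Rham complex $\Omega_W^\bullet(\log E)$. The Hodge spectral sequence of this complex degenerates \cite[Corollaire 3.2.13]{De71}, so the natural map
$$H^q(W,\omega_W(E))\longrightarrow\mathbb H^{d+q}(W,\Omega_W^\bullet(\log E))=\mathbb H^{d+q}(U,\Omega_U^\bullet)$$
is injective. This map factors through $H^q(U,\omega_U)$, which is zero for $q>0$.
\end{proof}

As a special case we obtain a single geometric proof of three known results.

\begin{cor}[\cite{SY23,PS19,NST26}]
In the expansion of $\groth{w}$ into Lascoux, glide or grove polynomials, the coefficient indexed by $\alpha$ is a nonnegative integer multiple of $\beta^{|\alpha|-\ell(w)}$.
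\end{cor}

\begin{proof}
All of these polynomials are homogeneous when $\beta$ has degree $-1$, so we may set $\beta=-1$. Take $n$, and then $m$ or $M$, sufficiently large. Then $\groth{w}$ represents $[\OO_{X_w}]$ in the ambient flag variety \cite{FL94}. By Theorem~\ref{thm:main} or Theorem~\ref{thm:glidegrove}, the coefficient is $\chi([\OO_{X_w}]\cdot[\OO_{\cell{\alpha}}])$. Since $\cell{\alpha}\cong\Aff^{|\alpha|}$, Theorem~\ref{thm:affine} gives its sign.
\end{proof}

\begin{rem}
Theorem~\ref{thm:extractors} also computes the Lascoux coefficients without subtraction. The operator $\cpi_i$ sends $\groth{w}$ to $\groth{ws_i}+\beta\groth{w}$ or to zero, and $\rope{1}$ sends it to a Grothendieck polynomial or to zero. By \eqref{eq:relations},
$$\rope{j}=\rope{1}\,\cpi_1\cdots\cpi_{j-1}\,x_1\cdots x_{j-1},$$
and multiplication by $x_1\cdots x_{j-1}$ is given by the Pieri rule of Lenart--Sottile \cite{LS07}. So every factor of $\aope{\alpha}$ acts on Grothendieck polynomials by an explicit rule with coefficients in $\NN[\beta]$.
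\end{rem}

\begin{thebibliography}{99}

\bibitem{BGNST} N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari, The quasisymmetric flag variety: a toric complex on noncrossing partitions, arXiv:2508.12171.

\bibitem{BS98} N.~Bergeron and F.~Sottile, Schubert polynomials, the Bruhat order, and the geometry of flag manifolds, \textit{Duke Math. J.} 95 (1998), 373--423.

\bibitem{BSY10} J.-P.~Brasselet, J.~Sch\"urmann, and S.~Yokura, Hirzebruch classes and motivic Chern classes for singular spaces, \textit{J. Topol. Anal.} 2 (2010), 1--55.

\bibitem{Br02} M.~Brion, Positivity in the Grothendieck group of complex flag varieties, \textit{J. Algebra} 258 (2002), 137--159.

\bibitem{Br05} M.~Brion, Lectures on the geometry of flag varieties, in \textit{Topics in cohomological studies of algebraic varieties}, Birkh\"auser, 2005, 33--85.

\bibitem{Bu02} A.~S.~Buch, A Littlewood--Richardson rule for the $K$-theory of Grassmannians, \textit{Acta Math.} 189 (2002), 37--78.

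\bibitem{De71} P.~Deligne, Th\'eorie de Hodge II, \textit{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem{Di97} K.~Ding, Rook placements and cellular decomposition of partition varieties, \textit{Discrete Math.} 170 (1997), 107--151.

\bibitem{EV92} H.~Esnault and E.~Viehweg, \textit{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FuLa09} A.~M.~Fu and A.~Lascoux, Non-symmetric Cauchy kernels for the classical groups, \textit{J. Combin. Theory Ser. A} 116 (2009), 903--917.

\bibitem{FL94} W.~Fulton and A.~Lascoux, A Pieri formula in the Grothendieck ring of a flag bundle, \textit{Duke Math. J.} 76 (1994), 711--729.

\bibitem{GR70} H.~Grauert and O.~Riemenschneider, Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen, \textit{Invent. Math.} 11 (1970), 263--292.

\bibitem{Kl74} S.~L.~Kleiman, The transversality of a general translate, \textit{Compositio Math.} 28 (1974), 287--297.

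\bibitem{KMY09} A.~Knutson, E.~Miller, and A.~Yong, Gr\"obner geometry of vertex decompositions and of flagged tableaux, \textit{J. Reine Angew. Math.} 630 (2009), 1--31.

\bibitem{La01} A.~Lascoux, Transition on Grothendieck polynomials, in \textit{Physics and combinatorics, 2000 (Nagoya)}, World Scientific, 2001, 164--179.

\bibitem{LS90} A.~Lascoux and M.-P.~Sch\"utzenberger, Keys \& standard bases, in \textit{Invariant theory and tableaux}, IMA Vol. Math. Appl. 19, Springer, 1990, 125--144.

\bibitem{LS07} C.~Lenart and F.~Sottile, A Pieri-type formula for the $K$-theory of a flag manifold, \textit{Trans. Amer. Math. Soc.} 359 (2007), 2317--2342.

\bibitem{Mo16} C.~Monical, Set-valued skyline fillings, arXiv:1611.08777.

\bibitem{MPS21} C.~Monical, O.~Pechenik, and D.~Searles, Polynomials from combinatorial $K$-theory, \textit{Canad. J. Math.} 73 (2021), 29--62.

\bibitem{NST24a} P.~Nadeau, H.~Spink, and V.~Tewari, Quasisymmetric divided differences, arXiv:2406.01510.

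\bibitem{NST24b} P.~Nadeau, H.~Spink, and V.~Tewari, Schubert polynomial expansions revisited, arXiv:2407.02375.

\bibitem{NST26} P.~Nadeau, H.~Spink, and V.~Tewari, Grove polynomials and $K$-theoretic quasisymmetry, arXiv:2605.22750.

\bibitem{PS19} O.~Pechenik and D.~Searles, Decompositions of Grothendieck polynomials, \textit{Int. Math. Res. Not. IMRN} (2019), 3214--3241.

\bibitem{RY21} V.~Reiner and A.~Yong, The ``Grothendieck to Lascoux'' conjecture, arXiv:2102.12399.

\bibitem{SSW23} J.~Sch\"urmann, C.~Simpson, and B.~Wang, A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells, arXiv:2303.13833.

\bibitem{SY23} M.~Shimozono and T.~Yu, Grothendieck-to-Lascoux expansions, \textit{Trans. Amer. Math. Soc.} 376 (2023), 5181--5220.

\end{thebibliography}

\end{document}
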